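\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\hat 1}
\newcommand{\tr}{\operatorname{tr}}

\title{The Gluon Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
A tree-level scattering amplitude is a rational function whose poles are arranged along trees. Arkani-Hamed, Rodina and Trnka conjectured that, for gluons and gravitons, this arrangement need not be assumed: gauge invariance and power counting should determine the amplitude among all functions with the right number of propagators. We prove the conjecture for gluons and disprove it for gravitons.

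In the gluon case, a candidate amplitude is determined by the Laplace transform of a weighted fan. We show that gauge invariance makes this fan a balanced weighting of the nested set fan of the complete graph. The propagators may overlap, repeat, and ignore any ordering of the particles.

In the graviton case, we construct explicit counterexamples for $n\geq 35$ particles, and permutation invariant ones for $n\geq 56$. Uniqueness is restored if each graviton carries two polarization vectors and the two kinds are never contracted with each other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The nested set fan of the complete graph has one maximal cone for every binary tree \cite{FS05}. Its Laplace transform is a sum over cubic Feynman diagrams, and Lam used this to define amplitudes for matroids \cite{Lam24}. Frost and Lotter \cite{FL26} lift the fan to a free vector space with one generator for each pole. They recover the usual kinematics by a projection, and they read off properties of the rational function from the cones. In this paper we run their construction backwards. We begin with an arbitrary weighted fan in the free space, and we find conditions on its Laplace transform that force it to be the nested set fan.

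Our motivation is a question about the foundations of gauge theory. The Feynman expansion builds in \emph{locality}, meaning that the poles of each term are the internal edges of a tree. It also builds in \emph{unitarity}, meaning that residues factorize. Arkani-Hamed, Rodina and Trnka \cite{ART18} proposed that both properties are consequences of gauge invariance. Our results decide this proposal for gluons and for gravitons, with opposite answers.

\subsection{Poles, numerators, and gauge invariance}
Consider $n$ massless particles with momenta $p_a$ and polarization vectors $\ep_a$, in a spacetime of large dimension. Put $h=1$ for gluons and $h=2$ for gravitons. We study functions
\begin{equation}\label{intro:ansatz}
B=\sum_S \frac{Q_S}{\prod_{I\in S}\bigl(\sum_{a\in I}p_a\bigr)^2}.
\end{equation}
Here each $S$ is a list of $n-3$ subsets of the particles. Each $Q_S$ is a polynomial in scalar products, of degree $h$ in every $\ep_a$ and of total degree $h(n-2)$ in the momenta. These are the degrees that occur in Yang--Mills theory and in general relativity. The function $B$ is \emph{gauge invariant in leg $a$} if it does not change under $\ep_a\mapsto \ep_a+\lambda p_a$.

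\begin{conj*}[\cite{ART18}]
A gauge invariant function of the form \eqref{intro:ansatz} is a constant multiple of the tree amplitude. For gluons, the subsets $I$ are taken to be cyclically consecutive, and the amplitude is the colour-ordered one.
\end{conj*}

The same paper proves this under the assumption of locality, that is, when every $S$ is the set of internal edges of a cubic tree. It supports the general statement with examples. Rodina \cite{Rod19} gave detailed proofs by soft expansion, and extended the argument to non-local denominators under further restrictions on the poles. Barreiro and Medina \cite{BM14} and Boels and Medina \cite{BM17} solved related gauge invariance constraints for small $n$. To our knowledge, unrestricted denominators have not been treated for general $n$.

\begin{thm*}[Theorem \ref{thm:gluons}]
Let $h=1$ and $n\geq 4$, and allow arbitrary subsets $I$, with repetitions. The functions \eqref{intro:ansatz} that are gauge invariant in legs $1,\dots,n-1$ form a vector space of dimension $(n-2)!$. A basis is given by the colour-ordered Yang--Mills amplitudes $A(1,\sigma,n)$. If the subsets $I$ are cyclically consecutive, the only solutions are the multiples of $A(1,2,\dots,n)$.
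\end{thm*}

\subsection{Spanning trees and the gluon fan}
Eliminate $p_n$ and consider the complete graph on $1,\dots,n-1$. An edge $ab$ carries one Mandelstam variable $s_{ab}=p_a\cdot p_b$. It also carries \emph{two} variables $w_{ab}=\ep_a\cdot p_b$ and $w_{ba}=\ep_b\cdot p_a$. In a rooted tree, these record on which side of the edge the root lies. This is parallel to the doubled generators of \cite{FL26}, which label the two sides of a cut edge. We show that gauge invariance lets us move the root freely. The two variables can then be identified with a single basis vector $e_{ab}$, and the whole function $B$ is encoded in one multivector $C$ in the $e_{ab}$.

\begin{ex}\label{ex:four}
For $n=4$, the part of the coefficient of $\ep_1\cdot\ep_4$ in $A(1,2,3,4)$ that does not contain $\ep_2\cdot\ep_3$ is proportional to
\[
\frac{w_{21}(w_{31}+w_{32})}{s_{12}}+\frac{w_{21}w_{32}-w_{23}w_{31}}{s_{23}}.
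\]
Its three monomials are the three spanning trees of a triangle, directed towards the vertex $1$. Replacing $w_{2a}w_{3b}$ by $e_{2a}\wedge e_{3b}$ gives
\[
C=\frac{e_{12}\wedge e_{\one}}{s_{12}}-\frac{e_{23}\wedge e_{\one}}{s_{23}},\qquad e_{\one}=e_{12}+e_{13}+e_{23}.
\]
This is the Laplace transform of two cones of the nested set fan, each weighted by its own volume element.
\end{ex}

In general $C$ has two properties (Propositions \ref{prop:trees} and \ref{prop:bcj}). Only spanning trees occur in it, and its contraction with the covector $(s_{ab})$ vanishes. By Theorem \ref{thm:fan}, the second property forces the weight of each cone to be a multiple of its volume element. The first property then excludes every cone that is not nested. We call the resulting weighted fan the \emph{gluon fan} of $B$.

Several ingredients have precedents. Extracting scalar coefficients from gluon amplitudes is the transmutation of Cheung, Shen and Wen \cite{CSW18}. The vanishing contraction is a form of the Bern--Carrasco--Johansson relations \cite{BCJ08}, and Hou and Du \cite{HD19} related these to gauge invariance by means of graphs. The balancing of the weights is the Jacobi identity, which appears as projectivity of scattering forms in \cite{ABHY18}. Grouping reciprocals of linear forms by their span is standard \cite{Ter02}. Our test for nestedness is the commutation relation behind the Gaudin subalgebras of \cite{AFV11}.

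\subsection{Gravitons}
For gluons, the numerators in \eqref{intro:ansatz} have two fewer momenta than polarizations. Our proof shows that a gauge invariant function with this deficit must involve all the legs together. For gravitons the deficit is four, and we find that twenty legs are enough to produce it.

\begin{thm*}[Theorem \ref{thm:gravitons}, Proposition \ref{prop:bose}]
Let $h=2$ and $n\geq 35$. There are two linearly independent functions \eqref{intro:ansatz} that are gauge invariant in all legs and have no repeated propagators. For $n\geq 56$, both can be chosen invariant under all permutations of the particles.
\end{thm*}

Proposition \ref{prop:leftright} gives a version of the graviton statement that does hold for all $n$. We do not determine the least $n$ for which the conjecture fails. We also do not consider the analogous statements of \cite{ART18} for Goldstone bosons.

%%%%%%%%%%%%%%%%%%%%%%
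\section{Kinematics and Weighted Fans}\label{sec:fans}

In this section we fix coordinates, recall the nested sets of the complete graph, and explain how to recover parts of a weighted fan from its Laplace transform. All vector spaces are complex.

\subsection{Kinematics}
Let $n\geq 4$ and $m=n-1$. The vectors $p_a,\ep_a$ satisfy $p_a^2=\ep_a\cdot p_a=\ep_a^2=0$ and $\sum_a p_a=0$. We take the dimension of spacetime large enough that their scalar products satisfy no further relations. After eliminating $p_n$, the scalar products are
\[
s_{ab}=p_a\cdot p_b,\qquad w_{ab}=\ep_a\cdot p_b,\qquad t_{ab}=\ep_a\cdot\ep_b,\qquad x_a=\ep_n\cdot p_a,\qquad y_a=\ep_n\cdot \ep_a,
\]
for distinct $a,b\in[m]$. Besides $s_{ab}=s_{ba}$ and $t_{ab}=t_{ba}$, the only relations are
\[
\sum_{a<b}s_{ab}=0,\qquad \sum_a x_a=0 .
\]

Let $E$ be the vector space with a basis vector $e_{ab}=e_{ba}$ for each edge of the complete graph on $[m]$. Write $\omega_{ab}=\omega_{ba}$ for the dual basis. Set
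\[
\mc G=\{I\subseteq[m] \ | \ |I|\geq 2\},\qquad \one=[m],\qquad e_I=\sum_{\{a,b\}\subseteq I}e_{ab}.
\]
We regard the Mandelstam variables as a covector $\omega=\sum_{a<b}s_{ab}\,\omega_{ab}$ in $e_{\one}^\perp$, and write $K$ for the field of rational functions on $e_{\one}^\perp$. The linear forms
\[
s_I:=\omega(e_I)=\tfrac12\Bigl(\sum_{a\in I}p_a\Bigr)^2,\qquad I\in\mc G\setminus\{\one\},
\]
account for all propagators, since a subset containing $n$ can be replaced by its complement. For a multiset $S$ of elements of $\mc G\setminus\{\one\}$, put $s_S=\prod_{I\in S}s_I$.

\begin{dfn}
Let $\mc A_h(d)$ be the span of the functions $Q/s_S$, where $|S|=d$ and $Q$ is a polynomial in the scalar products, of degree $h$ in each polarization and of degree $h(n-2)$ in the momenta.
\end{dfn}

The functions \eqref{intro:ansatz} are the elements of $\mc A_h(n-3)$.

\subsection{Nested sets}
Two elements of $\mc G$ \emph{cross} if they intersect and neither contains the other. A \emph{nested set} is a subset $N\subseteq\mc G$ that contains $\one$ and has no crossing pair. We write $W_N$ for the span of the vectors $e_I$ with $I\in N$, and $v_N$ for their wedge product in some fixed order. We abbreviate $s_{N\setminus\{\one\}}$ to $s_N$.

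The maximal nested sets have $m-1$ elements and correspond to rooted binary trees with leaves $[m]$. A nested set with $m-2$ elements corresponds to a tree in which one vertex has three children $J_1,J_2,J_3$. It has exactly three \emph{completions} to a maximal nested set, obtained by adding the union of two of the $J_i$.

\begin{lem}\label{lem:nested}\leavevmode
\begin{enumerate}
\item Suppose a subspace $W\subseteq E$ contains $e_{\one}$, $e_I$ and $e_J$, where $I$ and $J$ cross. Then there is a triangle $abc$ such that $\omega_{ab},\omega_{bc},\omega_{ac}$ are linearly independent on $W$.
\item If $N$ is nested, the vectors $e_I$ for $I\in N$ are linearly independent.
\item If $N$ is nested, $J\in\mc G$ and $e_J\in W_N$, then $J\in N$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $a\in I\setminus J$, $b\in I\cap J$ and $c\in J\setminus I$. On the edges $ab,bc,ac$, the vectors $e_I,e_J,e_{\one}$ have coordinates $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$.

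For (2), note that each $I\in N$ contains an edge that lies in no smaller member of $N$. The members of $N$ containing this edge are exactly those containing $I$. These edges therefore give a triangular system of coordinates.

For (3), restrict the vectors $e_I$, $I\in N$, to a triangle. Each restriction is zero, or $(1,1,1)$, or a single edge. Two different single edges would come from a crossing pair. So $W_N$ has rank at most two on every triangle, and by (1) the set $J$ crosses no member of $N$. Thus $N\cup\{J\}$ is nested, and (2) gives $J\in N$.
\end{proof}

\subsection{Weighted fans}
Following \cite{FL26}, consider the free real vector space on $\mc G\setminus\{\one\}$. A subset $S$ spans a coordinate cone, whose Laplace transform is $\prod_{I\in S}1/s_I$ with the $s_I$ independent. The projection $I\mapsto e_I \bmod e_{\one}$ specializes these variables to the propagators above. Repeated elements of $S$ correspond to a monomial density on the cone.

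\begin{dfn}
A \emph{weighted fan} of degree $d$, with weights in a vector space $X$, is a family of vectors $C_S\in X$ indexed by the multisets $S$ of size $d$. Its \emph{Laplace transform} is
\[
C=\sum_S \frac{C_S}{s_S}\ \in\ X\otimes K .
\]
For a subspace $W\subseteq E$ containing $e_{\one}$, let $C_W$ be the partial sum over those $S$ with $e_I\in W$ for all $I\in S$.
\end{dfn}

Since the $s_I$ satisfy linear relations, different weighted fans can have the same transform. The partial sums $C_W$ are nevertheless well defined.

\begin{lem}\label{lem:limit}
For generic $\omega_0\in W^\perp$ we have
\[
C_W(\omega)=\lim_{\lambda\to\infty}C(\omega+\lambda\omega_0).
\]
In particular, the functions $1/s_N$, for nested sets $N$ of a given size, are linearly independent.
\end{lem}
\begin{proof}
If $e_I\in W$, then $s_I$ is constant along the line $\omega+\lambda\omega_0$. Otherwise $\omega_0(e_I)\neq0$, and $1/s_I$ tends to zero. For the last statement take $W=W_N$. By Lemma \ref{lem:nested}(3), only the term $1/s_N$ survives the limit.
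\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Trees, Roots, and Gauge Invariance}\label{sec:trees}

We now take $h=1$ and reduce a gauge invariant function to a multivector. The form of the denominators plays no role in this section.

\subsection{The leading coefficients}
Let $B$ be a polynomial in $w,x,t,y$ with coefficients in $K$, linear in each polarization. Write $B_k$ for its part of total degree $k$ in the variables $t$ and $y$. Gauge invariance in a leg $a\in[m]$ means that $(R_a+D_a)B=0$, where
\[
R_a=\sum_{b\neq a}s_{ab}\frac{\partial}{\partial w_{ab}},\qquad
D_a=x_a\frac{\partial}{\partial y_a}+\sum_{b\neq a}w_{ba}\frac{\partial}{\partial t_{ab}} .
\]
Separating degrees, this becomes
\begin{equation}\label{eq:ward}
R_aB_{k}+D_aB_{k+1}=0\qquad(k\geq0).
\end{equation}

\begin{dfn}
Let $\mc V$ be the $K$-vector space of those $B$ that are gauge invariant in legs $1,\dots,m$ and have $B_0=0$. For $B\in\mc V$, write
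\[
B_1=\sum_a y_a\,b_a+\sum_{a<c}t_{ac}\,b_{ac},\qquad b_{ac}=b_{ca}.
\]
The polynomial $b_a$ depends only on the variables $w$, and is linear in $\ep_c$ for each $c\in[m]\setminus\{a\}$.
\end{dfn}

\begin{rmk}\label{rmk:count}
A monomial with $k$ factors $t$ or $y$ has $n-2k$ factors $w$ or $x$. If its degree in the momenta is $n-2$, it therefore has exactly $k-1$ factors $s$. So every $B\in\mc A_1(d)$ has $B_0=0$. Moreover, each coefficient of $B_1$ is a linear combination of the functions $1/s_S$ with \emph{constant} coefficients.
\end{rmk}

\begin{lem}\label{lem:scalar}
Let $H\subseteq[m]$. Let $Q$ be a polynomial over $K$ in the variables $w_{ab}$ (for $a\in H$, $b\in[m]$) and $t_{ab}$ (for $a,b\in H$). Assume that $Q$ is linear in $\ep_a$ for each $a\in H$, and homogeneous of degree $k\geq1$ in $t$. If $D_aQ=0$ for all $a\in H$, then $Q=0$.
\end{lem}
\begin{proof}
We use induction on $|H|$. If $|H|<2$ there are no variables $t$, so $Q=0$. Grade the monomials by how often each $b\in[m]$ occurs as the second index of a variable $w$. On polynomials without $y$, the operators $D_a$ are homogeneous for this grading. We may thus assume that $Q$ is homogeneous.

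Each monomial of $Q$ has $|H|-2k<|H|$ factors $w$. Hence some $a\in H$ never occurs as a second index. In the equation
\[
0=D_aQ=\sum_{b}w_{ba}\,\frac{\partial Q}{\partial t_{ab}},
\]
the variables $w_{ba}$ do not appear in $Q$, so every derivative $\partial Q/\partial t_{ab}$ vanishes. It follows that $Q=\sum_b w_{ab}Q_b$, where the $Q_b$ do not involve $\ep_a$. Each $Q_b$ satisfies the hypotheses for $H\setminus\{a\}$, and is zero by induction.
\end{proof}

\begin{prop}\label{prop:determined}
If $B\in\mc V$ has $b_a=0$ for all $a\in[m]$, then $B=0$.
\end{prop}
\begin{proof}
Suppose not, and let $k\geq1$ be minimal with $B_k\neq0$. By \eqref{eq:ward}, $D_cB_k=0$ for all $c\in[m]$. Consider $\partial B_k/\partial y_a$. If $k=1$, it is $b_a=0$. If $k\geq2$, it has degree $k-1\geq 1$ in $t$ and is killed by every $D_c$. It then vanishes by Lemma \ref{lem:scalar} with $H=[m]\setminus\{a\}$.

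So $B_k$ contains no $y$, and we can write $B_k=\sum_{a<m}x_aQ_a$. The variables $x_1,\dots,x_{m-1}$ are independent, so each $Q_a$ is killed by all the $D_c$. Lemma \ref{lem:scalar} with $H=[m]$ gives $Q_a=0$, a contradiction.
\end{proof}

\subsection{Moving the root}
A \emph{diagram} with set of roots $U\subseteq[m]$ is a map $f:[m]\setminus U\to[m]$ without fixed points. We draw an arrow from $c$ to $f(c)$, and we put $w^f=\prod_c w_{c,f(c)}$. The component of each root is a tree directed towards that root. Every other component contains a cycle, possibly of length two. We write $[w^f]\,Q$ for the coefficient of $w^f$ in $Q$.

Let $a$ be a root and $\tau$ its tree. For $i\in\tau$, let $f_i$ be the diagram obtained by reversing the path from $i$ to $a$. It has $i$ as a root in place of $a$. Let $\operatorname{dist}(a,i)$ be the length of this path.

\begin{lem}\label{lem:reroot}
Let $f$ be a diagram with roots $U_0\sqcup\{a\}$, and let $\tau$ be the tree of $a$. For distinct $i,j\in[m]\setminus U_0$, let $\gamma_{ij}=\gamma_{ji}$ be a polynomial in the variables $w$ that does not involve $\ep_i$ or $\ep_j$. Then
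\[
\sum_{i\in\tau}(-1)^{\operatorname{dist}(a,i)}\,[w^{f_i}]\sum_{j\notin U_0\cup\{i\}}w_{ji}\,\gamma_{ij}=0 .
\]
\end{lem}
\begin{proof}
The term indexed by $(i,j)$ can be non-zero only if $f_i(j)=i$, that is, if $ij$ is an edge of $\tau$. In that case $w^{f_i}/w_{ji}=w^{f_j}/w_{ij}$. The terms $(i,j)$ and $(j,i)$ then extract the same coefficient of $\gamma_{ij}$, with opposite signs.
\end{proof}

\begin{prop}\label{prop:trees}
Let $B\in\mc V$, and let $f$ be a diagram with the single root $a$. If $f$ is not a spanning tree, then $[w^f]\,b_a=0$. If $f$ is a spanning tree, then
\[
[w^{f_i}]\,b_i=(-1)^{\operatorname{dist}(a,i)}\,[w^f]\,b_a\qquad\text{for all } i\in[m].
\]
\end{prop}
\begin{proof}
Since $B_0=0$, equation \eqref{eq:ward} gives $x_ib_i+\sum_{j}w_{ji}b_{ij}=0$ for every $i$. Lemma \ref{lem:reroot} with $U_0=\emptyset$ yields
\[
\sum_{i\in\tau}(-1)^{\operatorname{dist}(a,i)}\bigl([w^{f_i}]\,b_i\bigr)\,x_i=0 .
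\]
The only relation among the $x_i$ is $\sum_{i\in[m]}x_i=0$. So the coefficients of $x_1,\dots,x_m$ in this sum are all equal. If $\tau\neq[m]$, one of them is zero, and hence all are.
\end{proof}

\subsection{The multivector of a gauge invariant function}
A multivector in $\Lambda^{m-1}E$ is \emph{supported on trees} if its coefficient on a set of $m-1$ edges vanishes whenever these edges do not form a spanning tree.

\begin{dfn}\label{dfn:C}
For $B\in\mc V$, let $C(B)\in\Lambda^{m-1}E\otimes K$ be the unique multivector supported on trees with
\begin{equation}\label{eq:C}
\bigl\langle C(B),\ \omega_{2,f(2)}\wedge\dots\wedge\omega_{m,f(m)}\bigr\rangle=[w^f]\,b_1
\end{equation}
for every spanning tree $f$ directed towards $1$.
\end{dfn}

By Proposition \ref{prop:trees}, equation \eqref{eq:C} holds for all diagrams with the single root $1$, as both sides vanish when $f$ has a cycle. The same proposition shows that $b_1$ determines every $b_a$. Together with Proposition \ref{prop:determined}, this gives:

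\begin{cor}\label{cor:injective}
The $K$-linear map $B\mapsto C(B)$ is injective on $\mc V$.
\end{cor}

Write $\iota_\omega$ for contraction with $\omega$, so that $\langle\iota_\omega C,\eta\rangle=\langle C,\omega\wedge\eta\rangle$.

\begin{prop}\label{prop:bcj}
For every $B\in\mc V$ we have $\iota_\omega C(B)=0$.
\end{prop}
\begin{proof}
Put $C=C(B)$. We must show that $\langle C,\omega\wedge\eta\rangle=0$ when $\eta$ is a wedge product of $m-2$ distinct edges. This is clear if the edges contain a cycle. Otherwise they form a forest with two components. Let $\tau$ be the component not containing $1$, choose $a\in\tau$, and let $f$ be the diagram obtained by directing the forest towards $1$ and $a$.

Let $\gamma_{ij}$ be the coefficient of $y_1t_{ij}$ in $B_2$. For $i\neq1$, the coefficient of $y_1$ in $R_iB_1+D_iB_2=0$ reads
\[
R_ib_1+\sum_{j\neq 1,i}w_{ji}\,\gamma_{ij}=0 .
\]
Lemma \ref{lem:reroot} with $U_0=\{1\}$ therefore gives
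\begin{equation}\label{eq:rerooted}
\sum_{i\in\tau}(-1)^{\operatorname{dist}(a,i)}\,[w^{f_i}]\,R_ib_1=0 .
\end{equation}
For $i\in\tau$, let $\eta_i$ be the wedge product of the $\omega_{c,f_i(c)}$ over $c\neq1,i$, in increasing order of $c$. By \eqref{eq:C},
\[
[w^{f_i}]\,R_ib_1=\sum_{l\neq i}s_{il}\,[w^{f_i}w_{il}]\,b_1=(-1)^i\sum_{l\neq i}s_{il}\,\langle C,\omega_{il}\wedge\eta_i\rangle .
\]
If $ij$ is an edge of $\tau$, then $\eta_j$ is obtained from $\eta_i$ by moving the factor $\omega_{ij}$ past $|i-j|-1$ other factors. Hence $(-1)^j\eta_j=-(-1)^i\eta_i$. It follows that $(-1)^{\operatorname{dist}(a,i)+i}\eta_i$ does not depend on $i$, and it equals $\pm\eta$. So \eqref{eq:rerooted} becomes
\[
\sum_{i\in\tau}\sum_{l\neq i}s_{il}\,\langle C,\omega_{il}\wedge\eta\rangle=0 .
\]
An edge with both ends in the same component of the forest contributes zero, because $C$ is supported on trees. Each edge between the two components occurs once. The sum is thus $\langle C,\omega\wedge\eta\rangle$.
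\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{The Gluon Fan}\label{sec:gluonfan}

We now bring in the denominators. The next theorem is where locality appears. It allows an auxiliary space $X$, which will be needed only in Section \ref{sec:leftright}.

\begin{thm}\label{thm:fan}
Let $C$ be the Laplace transform of a weighted fan of degree $d\leq m-2$ with weights $C_S\in\Lambda^{m-1}E\otimes X$. Assume that $C$ is supported on trees and that $\iota_\omega C=0$.
\begin{enumerate}
\item If $d<m-2$, then $C=0$.
\item If $d=m-2$, there are unique $c_T\in X$, indexed by the maximal nested sets, with
\[
C=\sum_T\frac{v_T\otimes c_T}{s_T}.
\]
Moreover, $v_T\otimes c_T=C_{T\setminus\{\one\}}$.
\item Let $d=m-2$, and let $N$ be a nested set of size $m-2$ with completions $T_j=N\cup\{I_j\}$. Define signs $\kappa_j$ by $v_{T_j}=\kappa_j\,e_{I_j}\wedge v_N$. Then
\begin{equation}\label{eq:balance}
\kappa_1c_{T_1}+\kappa_2c_{T_2}+\kappa_3c_{T_3}=0 .
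\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Let $W\subseteq E$ be a subspace containing $e_{\one}$, and let $\omega_0\in W^\perp$ be generic. Divide the identity
\[
\iota_{\omega+\lambda\omega_0}\,C(\omega+\lambda\omega_0)=0
\]
by $\lambda$ and let $\lambda\to\infty$. Lemma \ref{lem:limit} gives $\iota_{\omega_0}C_W=0$. By linearity this holds for all $\omega_0\in W^\perp$, which means that
\begin{equation}\label{eq:tangent}
C_W\in\Lambda^{m-1}W\otimes X\otimes K .
\end{equation}
The same lemma shows that $C_W$ is supported on trees.

For a multiset $S$, let $W(S)$ be the span of $e_{\one}$ and the vectors $e_I$ with $I\in S$. Then $\dim W(S)\leq d+1$. Let $C^W$ be the sum of the terms with $W(S)=W$, so that $C_W=\sum_{W'\subseteq W}C^{W'}$. If $\dim W<m-1$, then $C_W=0$ by \eqref{eq:tangent}. Induction on the dimension gives $C^W=0$ for all such $W$. This proves (1).

Now let $d=m-2$ and $\dim W=m-1$. Then $C^W=C_W=v\otimes\varphi$, where $v$ spans $\Lambda^{m-1}W$ and $\varphi\in X\otimes K$. Suppose $\varphi\neq0$, so that $v$ is supported on trees. We claim that
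\[
T=\{I\in\mc G \ | \ e_I\in W\}
\]
is nested. If not, Lemma \ref{lem:nested}(1) gives a triangle whose three coordinates are independent on $W$. Extend them by further edge coordinates to a basis of $W^*$. The coefficient of $v$ on the resulting $m-1$ edges is non-zero. But these edges contain a triangle, which is a contradiction.

The vectors $e_I$, $I\in T$, span $W$ because $C^W\neq 0$. They are independent by Lemma \ref{lem:nested}(2), so $T$ is a maximal nested set and $W=W_T$. Conversely, let $T$ be any maximal nested set. By Lemma \ref{lem:nested}(3), the only multiset $S$ of size $m-2$ with $W(S)=W_T$ is $T\setminus\{\one\}$. So $C^{W_T}=C_{T\setminus\{\one\}}/s_T$, and \eqref{eq:tangent} shows that $C_{T\setminus\{\one\}}=v_T\otimes c_T$ for some $c_T\in X$. Uniqueness follows from Lemma \ref{lem:limit}. This proves (2).

Finally, $\omega(e_I)=s_I$ and $\omega(e_{\one})=0$. Contracting with $\omega$ thus removes one proper element of $T$ and cancels its pole:
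\[
0=\iota_\omega C=\sum_{|N|=m-2}\frac{v_N\otimes(\kappa_1c_{T_1}+\kappa_2c_{T_2}+\kappa_3c_{T_3})}{s_N}.
\]
The functions $1/s_N$ are linearly independent, and (3) follows.
\end{proof}

\begin{ex}
Take $n=5$ and consider the overlapping poles $1/(s_{12}s_{23})$. They span $W=\langle e_{12},e_{23},e_{\one}\rangle$. The volume element $e_{12}\wedge e_{23}\wedge e_{\one}$ contains the triangle $e_{12}\wedge e_{23}\wedge e_{13}$, so $C_W=0$. A double pole $1/s_{12}^2$ spans only a plane, and is excluded by \eqref{eq:tangent}.
\end{ex}

Let $B\in\mc A_1(n-3)$ be gauge invariant in legs $1,\dots,m$. By Remark \ref{rmk:count}, $B$ lies in $\mc V$, and $C(B)$ is the Laplace transform of a weighted fan of degree $m-2$. Proposition \ref{prop:bcj} shows that Theorem \ref{thm:fan} applies, with $X=\mathbb C$.

\begin{dfn}[The gluon fan]
The \emph{gluon fan} of $B$ is the nested set fan, with the weight $c_T(B)$ of Theorem \ref{thm:fan}(2) on the cone of each maximal nested set $T$.
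\end{dfn}

For an ordering $\sigma=(\sigma_2,\dots,\sigma_m)$ of $2,\dots,m$, let $T_\sigma$ be the \emph{comb} consisting of the sets $\{1,\sigma_2,\dots,\sigma_k\}$ for $2\leq k\leq m$. The following reduction to combs is the familiar one of \cite{DDM00}.

\begin{cor}\label{cor:combs}
If $c_{T_\sigma}(B)=0$ for all $\sigma$, then $B=0$.
\end{cor}
\begin{proof}
We show that $c_T(B)=0$ by induction on the number of members of $T$ that do not contain $1$. If there are none, $T$ is a comb. Otherwise, let $I$ be a maximal such member. Let $J_1,J_2$ be its children in the binary tree, and let $J_3$ be its sibling. By maximality, $1\in J_3$. The other two completions of $T\setminus\{I\}$ replace $I$ by $J_1\cup J_3$ or by $J_2\cup J_3$. Their weights vanish by induction, so $c_T(B)=0$ by \eqref{eq:balance}. Hence $C(B)=0$, and Corollary \ref{cor:injective} gives $B=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
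\section{The Yang--Mills Case}\label{sec:YM}

It remains to match the gluon fans with the amplitudes of physics. We use three standard properties of the colour-ordered tree amplitude $A(1,\sigma,n)$ \cite{BG88,Dix96,BCJ08}. It is non-zero. It is gauge invariant in every leg. It can be written as $\sum_T Q_T/s_T$, where $Q_T$ is multilinear in the polarizations and of degree $n-2$ in the momenta, and $T$ runs over the maximal nested sets whose members are intervals of the ordering $(1,\sigma_2,\dots,\sigma_m)$. In this expression, each quartic vertex has been multiplied and divided by a propagator. These facts about existence are the only input from field theory.

\begin{thm}\label{thm:gluons}
Let $n\geq4$, and let $B\in\mc A_1(d)$ be gauge invariant in legs $1,\dots,n-1$.
\begin{enumerate}
\item If $d<n-3$, then $B=0$.
\item If $d=n-3$, then $B=\sum_\sigma\alpha_\sigma\,A(1,\sigma,n)$ for unique constants $\alpha_\sigma$.
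\item If $d=n-3$ and $B$ can be written using only cyclically consecutive propagators, then $B$ is a constant multiple of $A(1,2,\dots,n)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{thm:fan}(1) and Corollary \ref{cor:injective}.

Let $d=n-3$, and suppose that all propagators of $B$ are intervals of $(1,\sigma_2,\dots,\sigma_m)$. By the last assertion of Theorem \ref{thm:fan}(2), $c_T(B)=0$ unless all members of $T$ are such intervals. The only comb with this property is $T_\sigma$. So $B$ is determined by the single number $c_{T_\sigma}(B)$, by Corollary \ref{cor:combs}. The amplitude $A(1,\sigma,n)$ is a non-zero function of this kind. This proves (3).

It also shows that $c_{T_\rho}(A(1,\sigma,n))$ is non-zero exactly when $\rho=\sigma$. For a general $B$, there is thus a unique linear combination of the amplitudes with the same weights on all combs. By Corollary \ref{cor:combs} it equals $B$, which proves (2).
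\end{proof}

\begin{rmk}
Every solution is therefore a sum over cubic trees, and is gauge invariant in the last leg as well. In case (3), its residues factorize because those of the amplitude do. This is the emergence of locality and unitarity proposed in \cite{ART18}.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitons}\label{sec:gravitons}

Lemma \ref{lem:scalar} relies on each polarization occurring only once. In this section we show that the conjecture fails when polarizations occur twice. We use the gauge invariant field strengths, which are the linear maps
\[
F_a\,v=p_a\,(\ep_a\cdot v)-\ep_a\,(p_a\cdot v).
\]

\subsection{Currents on cycles}
Let $Z$ be a directed cycle through five legs in $[m]$. To simplify notation we call them $1,\dots,5$, in cyclic order, and read indices modulo $5$. Let $P=p_1+\dots+p_5$, and define
\[
\widehat V_Z=\sum_{i=1}^5F_iF_{i+1}F_{i+2}F_{i+3}F_{i+4}\,p_i,\qquad
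V_Z=\frac{\widehat V_Z-P\prod_i w_{i,i+1}}{\prod_i s_{i,i+1}} .
\]
We treat these as formal linear combinations of the ten vectors $p_i,\ep_i$. The vector $\widehat V_Z$ is gauge invariant, linear in each $\ep_i$, and of degree six in the momenta.

\begin{lem}\label{lem:current}
The vector $V_Z$ is a sum of terms, each having four distinct poles $s_{i,i+1}$ and a polynomial numerator of degree four in the momenta.
\end{lem}
\begin{proof}
Expand every $F_j$ into its two summands. Choosing the first summand throughout the $i$-th product gives $p_i\prod_jw_{j,j+1}$. These contributions add up to $P\prod_jw_{j,j+1}$, and are subtracted in $V_Z$. In any other term, let $F_j$ be the rightmost factor for which the second summand is chosen. It acts on a multiple of $p_{j+1}$, so the term is divisible by $s_{j,j+1}$. This cancels one of the five poles and two of the six momenta.
\end{proof}

The complete graph on five legs is the union of the two edge-disjoint cycles $Z=(12345)$ and $Z'=(13524)$. Both have the same total momentum $P$. Define the three-form
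\[
\Theta=V_Z\wedge V_{Z'}\wedge P=\frac{\widehat V_Z\wedge\widehat V_{Z'}\wedge P}{\prod_{1\leq i<j\leq5}s_{ij}} .
\]

\begin{lem}\label{lem:theta}
The form $\Theta$ is non-zero, gauge invariant, and quadratic in each of the five polarizations. It is a sum of terms with eight distinct poles and numerators of degree nine in the momenta.
\end{lem}
\begin{proof}
The second expression for $\Theta$ shows that it is gauge invariant. The first expression and Lemma \ref{lem:current} give the poles and the degrees.

Let $u_i$ and $u_i'$ be the coefficients of the vector $\ep_i$ in $\widehat V_Z$ and $\widehat V_{Z'}$. Then
\[
u_i=-\,p_i\cdot F_{i+1}F_{i+2}F_{i+3}F_{i+4}\,p_i .
\]
This polynomial is non-zero, since the monomial $s_{i,i+1}w_{i+1,i+2}w_{i+2,i+3}w_{i+3,i+4}w_{i+4,i}$ occurs exactly once in its expansion. It involves only scalar products between neighbours on $Z$. The ratio $u_1/u_2$ is not constant, because it has degree one in $\ep_2$. In the same way, $u_1'/u_2'$ involves only scalar products between neighbours on $Z'$. The two sets of variables are disjoint, so $u_1u_2'-u_2u_1'\neq0$. This is the coefficient of $\ep_1\wedge\ep_2\wedge p_1$ in $\widehat V_Z\wedge\widehat V_{Z'}\wedge P$.
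\end{proof}

\subsection{The counterexample}
Let $n\geq35$. Divide the legs $1,\dots,20$ into four blocks of five, and let $\Theta_1,\dots,\Theta_4$ be the corresponding three-forms. We call the remaining legs \emph{spectators}. Using the scalar product induced on three-forms, set
\[
\Gamma=(\Theta_1\cdot\Theta_2)\,(\Theta_3\cdot\Theta_4).
\]
Put $r=n-35$, and choose distinct $I_1,\dots,I_r\in\mc G\setminus\{\one\}$, each with at least three elements. Define
\begin{equation}\label{eq:M}
M=\frac{\Gamma\cdot\tr(F_{21}\cdots F_n)^2}{s_{I_1}\cdots s_{I_r}},\qquad
M'=\frac{\Gamma\cdot\tr(F_{21}F_{22})^2\,\tr(F_{23}\cdots F_n)^2}{s_{I_1}\cdots s_{I_r}} .
\end{equation}

\begin{thm}\label{thm:gravitons}
For $n\geq35$, the functions $M$ and $M'$ are linearly independent elements of $\mc A_2(n-3)$. They are gauge invariant in all legs, and are sums of terms with $n-3$ distinct propagators.
\end{thm}
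\begin{proof}
Both functions are gauge invariant and quadratic in every polarization. By Lemma \ref{lem:theta}, each term has $4\cdot8+r=n-3$ distinct poles. Its numerator has degree
\[
4\cdot9+2(n-20)=2(n-2)
\]
in the momenta. So $M$ and $M'$ lie in $\mc A_2(n-3)$.

The scalar products between the ten vectors of the first block and the ten vectors of the second block form a $10\times10$ matrix. Its entries are independent of each other and of the scalar products within the blocks. The pairing $\Theta_1\cdot\Theta_2$ is a linear combination of the $3\times3$ minors of this matrix. The coefficients are the products of a component of $\Theta_1$ with a component of $\Theta_2$. Since the minors of a generic matrix are linearly independent, $\Theta_1\cdot\Theta_2\neq0$. The same holds for $\Theta_3\cdot\Theta_4$, so $\Gamma\neq0$.

We have $\tr(F_{21}F_{22})=2(w_{21,22}w_{22,21}-s_{21,22}t_{21,22})\neq 0$. In a trace of three or more field strengths, the part containing no $s$, $t$ or $y$ consists of two terms. One is the product of the $\ep_a\cdot p_b$ along the cycle, and the other is, up to sign, the product along the reversed cycle. These do not cancel, so $M$ and $M'$ are non-zero. Finally, $M$ depends on $w_{22,23}$ and $M'$ does not.
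\end{proof}

So the conjecture is false for gravitons. It does not assume Bose symmetry, but adding this assumption does not rescue it.

\begin{prop}\label{prop:bose}
For $n\geq56$, the space $\mc A_2(n-3)$ contains two linearly independent functions that are gauge invariant in all legs and invariant under all permutations of the legs. Both are sums of terms with $n-3$ distinct propagators.
\end{prop}
\begin{proof}
Let $q\in\{3,4\}$. Order the legs so that the first $q$ and the last $36-q$ are spectators, with leg $n$ last. This is possible because $n-36\geq20$. Let $I_j$ consist of the first $q+j-1$ legs, for $1\leq j\leq r$. The complement of $I_r$ is then the set of the last $36-q$ legs. Let $M^{(q)}$ be the sum of $\pi M$ over all permutations $\pi$ of the $n$ legs, with $M$ as in \eqref{eq:M}.

Let $N=\{I_1,\dots,I_r,\one\}$. Multiply $M^{(q)}$ by $s_N$ and restrict to $L=W_N^\perp$. By Lemma \ref{lem:nested}(3), no propagator other than the $s_{I_j}$ vanishes identically on $L$. The poles of $\Gamma$ involve two legs only. So $\pi M$ contributes only if $\pi$ permutes the bipartitions $\{I_j,I_j^c\}$ of the legs.

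The common refinement of these bipartitions consists of singletons and two parts of different sizes $q$ and $36-q$. A contributing $\pi$ therefore preserves these two parts. It then preserves every $I_j$, and so fixes all the other legs. In particular, $\pi\Gamma=\Gamma$, and the restriction equals
\[
\Gamma\cdot\sum_\pi\bigl(\pi\tr(F_{21}\cdots F_n)\bigr)^2\,\Big|_L ,
\]
where the sum is over the permutations of the two parts.

This is a sum of squares of polynomials with real coefficients, multiplied by $\Gamma$. Each trace remains non-zero on $L$, by the description of its $s$-independent part above. To see that $\Gamma$ remains non-zero, note that a vector of $W_N$ is determined by its coordinates on the edges at the first leg, which is a spectator. So no non-zero combination of the $e_{ab}$ with $a,b\leq20$ lies in $W_N$. The corresponding variables $s_{ab}$ thus stay independent on $L$. Hence $M^{(q)}\neq0$.

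Finally, apply the operation defined for $q=3$ to $M^{(4)}$. No permutation contributes, because the part sizes $\{3,33\}$ and $\{4,32\}$ differ. The result is zero, so $M^{(3)}$ and $M^{(4)}$ are linearly independent.
\end{proof}

\subsection{Left and right polarizations}\label{sec:leftright}
In the double copy of gauge theory, each graviton has two independent polarization vectors $\ep_a$ and $\tilde\ep_a$, and no product $\ep_a\cdot\tilde\ep_b$ occurs \cite{BDHK10}. Our counterexample does not have this structure. If $V_Z$ is built from the $\ep_a$ and $V_{Z'}$ from the $\tilde\ep_a$, the pairing of three-forms contracts one kind with the other. Forbidding such contractions restores uniqueness.

\begin{prop}\label{prop:leftright}
Let $n\geq4$. Consider the sums of terms $Q/s_S$ with $|S|=n-3$, where $Q$ is linear in each $\ep_a$ and each $\tilde\ep_a$, has degree $2(n-2)$ in the momenta, and contains no product $\ep_a\cdot\tilde\ep_b$. Those that are gauge invariant in $\ep_a$ and in $\tilde\ep_a$ for all $a\leq n-1$ form a space of dimension at most one.
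\end{prop}
\begin{proof}
Let $M$ be such a function. Decompose it by the numbers $k$ and $\tilde k$ of products $\ep\cdot\ep$ and $\tilde\ep\cdot\tilde\ep$. As in Remark \ref{rmk:count}, the numerators of the part $M_{k,\tilde k}$ have degree $k+\tilde k-2$ in $s$.

The part of $M$ with $\tilde k=0$ is gauge invariant in the $\ep_a$, and all its terms have $k\geq2$. Applying Proposition \ref{prop:determined} to its coefficients with respect to the variables containing $\tilde\ep$, we see that it vanishes. By symmetry, so does the part with $k=0$. Thus $M\in\mc V\otimes_K\mc V$, and by Corollary \ref{cor:injective} it is determined by
\[
\mathbf C=(C\otimes C)(M)\in\Lambda^{m-1}E\otimes\Lambda^{m-1}E\otimes K .
\]
The coefficients of $\mathbf C$ come from $M_{1,1}$, so $\mathbf C$ is the Laplace transform of a weighted fan of degree $m-2$. Apply Theorem \ref{thm:fan} to each tensor factor in turn, and compare the two results using the independence of the $1/s_T$. This gives constants $g_T$ with
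\[
\mathbf C=\sum_T g_T\,\frac{v_T\otimes v_T}{s_T}.
\]
Condition \eqref{eq:balance} now says that $\sum_j g_{T_j}\,e_{I_j}\wedge v_N=0$, that is, $\sum_jg_{T_j}e_{I_j}\in W_N$.

The sets $I_j$ are the pairwise unions of three disjoint sets $J_1,J_2,J_3$. With the convention that $e_J=0$ for a singleton,
\[
e_{I_1}+e_{I_2}+e_{I_3}=e_{J_1\cup J_2\cup J_3}+e_{J_1}+e_{J_2}+e_{J_3}\in W_N .
\]
Any two of the $e_{I_j}$ are independent modulo $W_N$, by Lemma \ref{lem:nested}(3). Hence $g_{T_1}=g_{T_2}=g_{T_3}$. Any two binary trees on $[m]$ are connected by a sequence of these exchanges, so all the $g_T$ are equal.
\end{proof}

\end{document}
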